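# Best-of-both-worlds equitability for any number of agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhaskar, HV, Sethia and Rakshitha proved that two agents with normalised additive valuations always admit a lottery that is equitable ex ante and EQ1 ex post, and that three agents may not. We extend their theorem to any number n of agents in two ways.

First, exact ex ante equitability is always compatible with ex post equitability up to the *transfer* of one good. This holds for all monotone valuations, without normalisation, and the lottery can be computed in polynomial time.

Second, suppose EQ1 is required ex post. For n ≥ 3 normalised additive agents and m goods, the optimal worst-case ratio between expected utilities is (1+o(1))·m/(⌊n/2⌋+1) as m/n → ∞. We also determine the optimal ratio for EQX up to an additive constant.

Finally, we extend their welfare-optimal theorem for binary valuations to matroid rank valuations, with EQX in place of EQ1.

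## 1. Introduction

### Definitions

Let N = {1,…,n}, n ≥ 2, be the agents and M a set of m goods. Every valuation v_i is monotone with v_i(∅) = 0. An instance is *normalised additive* if every v_i is additive and v_i(M) = 1.

An allocation A is a partition (A_1,…,A_n) of M. A partial allocation may leave goods unassigned. Write u_i = u_i(A) = v_i(A_i) and u_min = min_i u_i. We write X+g and X−g for adding and removing a good, and a(S) = Σ_{i∈S} a_i for a vector a. An allocation is:

- **EQk** if removing at most k suitable goods from any bundle A_j brings its v_j-value to at most u_min;
- **EQX** if v_j(A_j−g) ≤ u_min for all j and all g ∈ A_j;
- **equitable up to one transfer** if every nonempty A_j contains a good g such that v_i(A_i+g) ≥ v_j(A_j−g) for all i ≠ j.

A lottery over allocations has **ratio at most ρ** if E[u_j] ≤ ρ·E[u_i] for all i, j. This is "ex ante (1/ρ)-EQ" in [1]. Ratio 1 is ex ante equitability.

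Let ρ_1(n,m) be the infimum of those ρ for which every normalised additive instance with n agents and m goods has a lottery over EQ1 allocations of ratio at most ρ. Define ρ_X(n,m) in the same way for EQX. If m ≤ n, both equal 1: give the goods to distinct, uniformly random agents.

### Previous results

Bhaskar et al. [1] prove the following.

- Existence of ex ante equitable EQ1 or EQX lotteries is characterised by linear programming duality.
- ρ_1(2,m) = 1.
- Ratio 1 can fail for EQ1 with three agents, and for EQX with two agents. Their three-agent, four-good example has optimal ratio 15/14.
- Binary additive valuations admit an ex ante equitable EQ1 lottery with maximum welfare among equitable lotteries.

They ask whether approximate ex ante equitability is compatible with ex post EQ1 or EQX, and whether the binary result extends to matroid rank valuations.

Hosseini, Pathak, Xia and Zhang [2] later combined ex ante equitability with envy guarantees for two agents and for binary valuations. Sun and Chen [3] treat restricted additive chores.

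For general additive valuations, the rounding of Budish et al. [4] implements an equitable fractional allocation so that each u_i is within max_g v_i(g) of its expectation. This compares two agents up to two unrelated goods, and it needs additivity. I know of no earlier answer to either question of [1].

### New results

**Theorem 1.** For any number of agents with arbitrary monotone valuations, there is an ex ante equitable lottery over allocations that are equitable up to one transfer. With value oracles and rational values, it can be computed in time polynomial in n, m and the bit length of the values.

The one-transfer relaxation is modelled on the one used for weighted envy in [5, 6]. Proposition 8 below shows that the transfer cannot be replaced by the removal of any fixed number of goods.

**Theorem 2.** Let m > n and c = ⌊n/2⌋+1.

(a) For every n ≥ 3,

$$\frac{m+1}{c}-1\;\le\;\rho_1(n,m)\;\le\;\min\Big\{\frac{2m}{n}+1,\ \frac mc+3n+1\Big\}.$$

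An EQ1 lottery of ratio at most 2m/n+1 can be computed in polynomial time.

(b) For EQX,

$$\rho_X(2,m)=2,\qquad \frac{m-1}{2}\le\rho_X(3,m)\le\frac m2+13,\qquad m-1\le\rho_X(n,m)\le m\quad(n\ge4).$$

Dividing the bounds in (a) by m/c gives ρ_1(n,m) = (1+O(√(n/m)))·m/c, uniformly in n ≥ 3. So the leading constant is exact for every n. In particular, no constant approximation is possible even for three agents. This answers the first question of [1]. The next theorem answers the second.

**Theorem 3.** For matroid rank valuations, there is an ex ante equitable lottery over EQX allocations whose common expected utility equals the maximum of min_i E[u_i] over all lotteries. It can be computed in polynomial time.

## 2. Two tools

A **test** is a pair (a,b) of probability vectors on N with disjoint supports. An allocation **ρ-passes** the test if b·u ≤ ρ(a·u). The first lemma is an approximate and algorithmic form of the duality argument in [1].

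**Lemma 4.** Let ρ ≥ 1 and let F be a family of allocations. If every test is ρ-passed by some member of F, then some lottery over F has ratio at most ρ. For rational data, if a passing member can be found in polynomial time, so can the lottery.

*Proof.* For y ∈ ℝ^{N×N}, put L_y(A) = Σ_{i,j} y_{ij}(ρu_i − u_j). Suppose y is a probability distribution with marginals a′ and b′, and let w be their coordinatewise minimum. Then a′ = w+λa and b′ = w+λb for some λ ≥ 0 and some test (a,b). If A passes this test, then

$$L_y(A)=(\rho-1)\,w\cdot u+\lambda(\rho\,a\cdot u-b\cdot u)\ge0.$$

By the minimax theorem, some lottery over F has E[ρu_i − u_j] ≥ 0 for all i, j.

For the algorithm, consider the polyhedron {y ≥ 0 : L_y(A) ≤ −1 for all A ∈ F}. After scaling y, the argument above finds a violated constraint for every y ≥ 0. The ellipsoid method [9] therefore certifies emptiness using a polynomial-size subfamily F′. Every distribution y then has L_y(A) ≥ 0 for some A ∈ F′. So the lottery exists over F′, and linear programming finds it. ∎

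The second tool is a greedy procedure that stops early and leaves a pool of goods. It is related to the threshold ("witness") arguments for deterministic EQ1 allocations in [7].

**Pool procedure.** The input is a set S of *seeded* agents, distinct goods s_i for i ∈ S, and an integer r with 0 ≤ r ≤ m−|S|. Start with B_i = {s_i} for i ∈ S and B_i = ∅ otherwise. Let R be the set of remaining goods, and set t = 0. For g ∈ R, the *price* of the pair (i,g) is

- v_i(B_i) if i ∈ S;
- v_i(B_i+g) if i ∉ S.

While |R| > r, choose a pair (i,g) of minimum price, set t to that price, and move g from R to B_i.

**Lemma 5.** At termination:

1. If i ∉ S, then v_i(B_i) ≤ t, and v_i(B_i+g) ≥ t for every g ∈ R.
2. If i ∈ S, then s_i ∈ B_i, v_i(B_i) ≥ t, and v_i(B_i−g) ≤ t for some g ∈ B_i.
3. If i, j ∉ S are distinct and g is the last good added to B_j, then v_i(B_i+g) ≥ v_j(B_j).

*Proof.* If no step occurs, then t = 0 and the claims are immediate. Otherwise, prices never fall and pairs only disappear, so t never falls.

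The upper bounds in 1 and 2 follow from the last step in which i received a good, or from v_i(∅) = 0 if there was no such step. The lower bounds hold because all prices were at least t at the final step, and bundles only grow.

For 3, when j received g, the price of (j,g) was v_j(B_j). This was at most the price of (i,g) at that time, which is at most the final value of v_i(B_i+g). ∎

Suppose r = n−|S|. By parts 1 and 2, **every** bijection between the pool and the unseeded agents completes B to an EQ1 allocation with u_min ≥ t.

## 3. Proof of Theorem 1

Fix a test (a,b), and let P be the support of a. Run the pool procedure with S = ∅ and r = min(m,|P|). Give the r pool goods to distinct members of P, and call the resulting allocation A.

Every j ∉ P has u_j ≤ t by Lemma 5(1). Every i ∈ P has u_i ≥ t: either i received a pool good, or m < |P| and t = 0. Hence b·u ≤ t ≤ a·u, so A 1-passes the test.

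Now consider a nonempty bundle A_j. If j received a pool good g, then Lemma 5(1) gives, for all i ≠ j,

$$v_j(A_j-g)=v_j(B_j)\le t\le v_i(B_i+g)\le v_i(A_i+g).$$

Otherwise A_j = B_j. Let g be the last good added to it. Lemma 5(3) gives, for all i ≠ j,

$$v_j(A_j-g)\le v_j(B_j)\le v_i(B_i+g)\le v_i(A_i+g).$$

So A is equitable up to one transfer. It was found in polynomial time, and Lemma 4 with ρ = 1 finishes the proof. ∎

## 4. EQ1 lotteries of ratio 2m/n+1

In Sections 4–7, instances are normalised additive and m > n.

### Candidate allocations

Fix ρ > 1 and a test (a,b). Fix a partition N = P ∪ Q with a(P) > 0 and b(Q) = 1, and put p = |P| and q = |Q|. The *cost* of matching j ∈ Q to a good g is b_j v_j(g).

For k = 0,…,p, construct an allocation A^k as follows.

1. Let S consist of the p−k members of P with the largest a_i. Choose distinct seeds maximising Σ_{i∈S} a_i v_i(s_i).
2. Run the pool procedure with r = q+k. Call the final pool R_k.
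3. Match Q into R_k at minimum total cost φ_k. Give the other k pool goods to the agents of P∖S, one each.

Each A^k is EQ1 and can be computed in polynomial time.

Uniformly random distinct seeds have expected weight a(S)/m. Therefore

$$a\cdot u(A^k)\ge \frac{a(S)}m\ge\frac{a(P)}{m}\Big(1-\frac kp\Big).$$

Lemma 5 also gives a·u(A^k) ≥ t and b·u(A^k) ≤ t+φ_k. Hence φ_k ≥ b·u(A^k) − a·u(A^k). If A^k does not ρ-pass the test, it follows that φ_k > (ρ−1)(a·u(A^k)), and so

$$\varphi_k>z\Big(1-\frac kp\Big),\qquad\text{where } z=\frac{(\rho-1)\,a(P)}{m}.\tag{1}$$

We will show that (1) cannot hold for all k.

### Two estimates

For nonempty J ⊆ Q, put x^J(g) = Σ_{j∈J} b_j v_j(g). List these m numbers as x^J_1 ≥ … ≥ x^J_m. Their sum is b(J).

If R is any set of r goods and |J| ≤ s ≤ r, then J can be matched into R at cost at most

$$\frac1s\sum_{e=r-s+1}^{r}x^J_e.\tag{2}$$

To see this, match J uniformly at random to the |J| goods of R with the smallest x^J. The expected cost is the mean of x^J over those goods. This is at most the mean of x^J_{r−|J|+1},…,x^J_r, which is at most (2).

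Next, for an integer s ≥ 1, write p = Ls+e with integers L ≥ 0 and 0 ≤ e < s. Then

$$s\sum_{\ell=0}^{L}\Big(1-\frac{\ell s}{p}\Big)=\frac{(p-e+s)(p+e)}{2p}=\frac{p+s}{2}+\frac{e(s-e)}{2p}\ge\frac{p+s}{2}.\tag{3}$$

### The bound

Let ρ = 2m/n+1 and let P be the support of a, so that z = 2/n. Suppose no A^k passes.

Apply (2) with J = Q and s = q to the pools R_0, R_q, R_{2q}, …. The index ranges in (2) are disjoint. Together with (1) and (3), this gives

$$1\ \ge\ q\sum_{\ell=0}^{\lfloor p/q\rfloor}\varphi_{\ell q}\ >\ z\,\frac{p+q}{2}=1,$$

a contradiction. So some A^k passes, and Lemma 4 yields the lottery in polynomial time. ∎

## 5. The sharp constant

To improve n/2 to ⌊n/2⌋+1, we show that a difficult test forces some group of agents to compete for too few goods. We first need a completion lemma. Its proof is the add-and-fix idea of [8].

**Lemma 6.** For every partial EQX allocation there is a complete EQX allocation in which no agent is worse off.

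*Proof.* Among partial EQX allocations in which no agent is worse off, maximise Σ_i u_i, and then the number of assigned goods. Suppose a good g is unassigned, and let i be an agent with u_i = u_min.

If v_i(A_i+g) = u_i, add g to A_i. Otherwise replace A_i by an inclusion-minimal subset of A_i+g of value greater than u_i. Either change preserves EQX and contradicts maximality. ∎

We use two consequences.

- **(C1)** Any assignment of at most one good per agent is weakly dominated by a complete EQX allocation.
- **(C2)** If a partial allocation gives everyone at least α > 0, then so does some complete EQX allocation. To see this, first shrink each bundle to a minimal subset of value at least α.

**Lemma 7.** Let 0 < α ≤ 1/(4n). Let a be a probability vector with a·u < α for every EQX allocation. Then there are H ⊆ N and T ⊆ M with |H| = |T|+1 ≥ 2 such that:

- v_j(g) < α for all j ∈ H and g ∉ T;
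- v_j(M∖T) < 2nα for all j ∈ H;
- a(H) < 2nα.

*Proof.* Call g *big* for i if v_i(g) ≥ α. Let w_i be the additive valuation obtained from v_i by setting the values of i's big goods to zero. Put C = {i : w_i(M) < 2nα}.

Suppose the agents of C can be matched to distinct goods that are big for them. Give them these goods, and serve the other agents by the standard bag-filling method. That is, add remaining goods to a bag until some unserved agent i has w_i(bag) ≥ α, give the bag to i, and repeat.

For an unserved agent i, each bundle already handed out has w_i-value less than 2α. So goods of w_i-value at least 2nα − 2(n−1)α > α remain, and the process serves everyone. By (C2), some EQX allocation has a·u ≥ α, a contradiction.

By Hall's theorem, there is therefore a set H ⊆ C such that the set T of goods big for some member of H has |T| < |H|. Take H inclusion-minimal. Then |T| = |H|−1. The first two properties follow from the definitions of T and C. They imply v_j(T) > 1/2 for all j ∈ H, so T ≠ ∅.

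Finally, assign the goods of T to distinct members of H uniformly at random. The expected value of a·u is

$$\frac1{|H|}\sum_{j\in H} a_j v_j(T) \ge \frac{a(H)}{2n}.$$

By (C1), this expectation is less than α. ∎

**Proof that ρ_1(n,m) ≤ m/c+3n+1 for n ≥ 3.** Put ρ = m/c+3n+1 and α = 1/ρ. By Section 4, we may assume ρ < 2m/n+1. Since 2c−n ≤ 2,

$$3n<\frac{2m}{n}-\frac mc\le\frac2n\cdot\frac mc.$$

Thus ρ > 3n²/2. In particular α < 1/n² and α < 1/(4n).

Suppose some test (a,b) is ρ-passed by no EQ1 allocation. Then every EQ1 allocation, and hence every EQX allocation, has a·u < α(b·u) ≤ α. Take H and T from Lemma 7, and set

d = |T| ≥ 1, P = supp(a)∖H, Q = N∖P, J = Q∖H.

Then b(Q) = 1, q = d+1+|J|, and a(P) > 1−2nα > 0. Inequality (1) holds for all k = 0,…,p. Moreover,

$$zm>(\rho-1)(1-2n\alpha)>\rho-1-2n=\frac mc+n.$$

Since c/m > α, this gives

$$cz>1+n\alpha.\tag{4}$$

We contradict (4) in each of three cases.

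*Case 1: q ≥ c.* By (1) and (2), z < φ_0 ≤ 1/q ≤ 1/c. So cz < 1.

*Case 2: q < c and J = ∅.* Here q ≤ ⌊n/2⌋ ≤ p, so d = q−1 ≤ p−1. The pool R_d has 2d+1 goods, and at least d+1 of them lie outside T. Matching Q = H to such goods shows φ_d ≤ α. By (1), z/p ≤ z(1−d/p) < α. Hence cz < cpα < 1.

*Case 3: q < c and J ≠ ∅.* Put s = q−2 = d+|J|−1, so that s ≥ max(d,|J|). Put L = ⌊p/s⌋.

A uniformly random bijection from Q to R_0 shows that

$$q\varphi_0\le\sum_{j\in Q}b_jv_j(R_0)\le b(H)+\sum_{e=1}^{q}x^J_e.$$

For 1 ≤ ℓ ≤ L, first match J into R_{ℓs} using (2). This leaves ℓs+d+1 ≥ 2d+1 goods. So H can then be matched to goods outside T, at total cost at most α. Therefore

$$s\varphi_{\ell s}\le s\alpha+\sum_{e=q+(\ell-1)s+1}^{q+\ell s}x^J_e.$$

All these index ranges are disjoint. Summing gives

$$q\varphi_0+s\sum_{\ell=1}^L\varphi_{\ell s}\le b(H)+b(J)+Ls\alpha\le1+n\alpha.$$

By (1) and (3), the left side exceeds

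$$z\Big(q-s+\frac{p+s}{2}\Big)=z\Big(\frac n2+1\Big)\ge cz.$$

This contradicts (4).

So every test is passed by some EQ1 allocation, and Lemma 4 applies. ∎

## 6. Lower bounds

**Proof of the lower bound in Theorem 2(a).** Let h = ⌊n/2⌋, so c = h+1. Put Q = {1,…,h+1}, P = N∖Q and p = |P|. Since n ≥ 3, we have 1 ≤ p ≤ h.

Take disjoint sets T and D of h and n−h goods. For small ε > 0, put μ = (1−hε²)/(m−h). The value of each single good is as follows.

| Agent | Good in T | Good in D | Other good |
|---|---|---|---|
| 1 | (1−(n−h)ε)/h | ε | 0 |
| 2,…,h+1 | (1−(n−h)ε³)/h | ε³ | 0 |
| member of P | ε² | μ | μ |

The instance is normalised. Take ε small enough that ε ≤ (1−nε)/h and ε² ≤ μ. In particular nε < 1.

Fix an EQ1 allocation. Let U_P and U_Q be the average utilities of P and Q. Let ℓ be the number of goods of T held by Q.

Agent 1 must hold a good of T ∪ D. Otherwise u_1 = 0, while some other agent holds two of these n goods. Everyone values these goods positively, so EQ1 would fail. Consequently

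$$cU_Q\ge\varepsilon\qquad\text{and}\qquad cU_Q\ge\frac{\ell}{h}(1-n\varepsilon).\tag{5}$$

We claim that

$$U_P\le\frac{\ell}{h}(\mu+n\varepsilon)+\varepsilon^2.\tag{6}$$

Suppose first that ℓ = h. Some member of Q has no good of T, so u_min ≤ nε. By EQ1, every member of P has utility at most μ+nε. This gives (6).

Suppose now that ℓ < h. One of the h agents 2,…,h+1 has no good of T, so u_min ≤ nε³ < ε². By EQ1, every member of P holds at most one good. Exactly h−ℓ of them hold a good of T. As p ≤ h,

$$U_P\le\varepsilon^2+\mu\Big(1-\frac{h-\ell}{p}\Big)\le\varepsilon^2+\mu\frac{\ell}{h}.$$

This proves (6).

By (5) and (6), every EQ1 allocation has U_Q > 0 and U_P ≤ γU_Q, where

$$\gamma=c\Big(\frac{\mu+n\varepsilon}{1-n\varepsilon}+\varepsilon\Big).$$

An EQ1 lottery of ratio at most ρ therefore satisfies 0 < E[U_Q] ≤ ρE[U_P] ≤ ργE[U_Q]. So ρ ≥ 1/γ. As ε → 0, the quantity 1/γ tends to (m−h)/c = (m+1)/c − 1. This completes the proof of Theorem 2(a). ∎

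Allowing more goods to be removed does not make the ratio bounded.

**Proposition 8.** Let n ≥ 3, k ≥ 1 and m ≥ (kn)². There is a normalised additive instance in which no lottery over EQk allocations has ratio less than √m/(3kn).

*Proof.* Put δ = 1/√m and K = k(n−1). Fix a good g and a set D of K other goods. The valuations are as follows.

- Agent 1 values each good of D at δ, and g at 1−Kδ ≥ δ.
- Agent 2 values each good of D at δ², and g at 1−Kδ² ≥ 1/2.
- Agents 1 and 2 value all other goods at 0.
- Every other agent values every good at δ² = 1/m.

In an EQk allocation, u_1 ≥ δ. Otherwise u_1 = 0, and another agent holds at least k+1 of the K+1 goods of D+g, all of positive value.

If agent 2 does not hold g, then u_min ≤ Kδ². If she does, then u_min ≤ u_1 ≤ Kδ ≤ 2Kδu_2. In both cases

$$u_3\le u_{\min}+k\delta^2\le kn\delta^2+2K\delta u_2\le kn\delta\,(u_1+2u_2).$$

A lottery of ratio at most ρ thus has 0 < E[u_3] ≤ 3knδρ·E[u_3]. Hence ρ ≥ √m/(3kn). ∎

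## 7. EQX: proof of Theorem 2(b)

### Two agents

*Upper bound.* By Lemma 4 and symmetry, it suffices to find an EQX allocation with u_2 ≤ 2u_1. Take any EQX allocation, which exists by Lemma 6. If u_2 ≤ u_1, we are done. If A_2 contains distinct goods g and g′, then

u_2 ≤ v_2(A_2−g) + v_2(A_2−g′) ≤ 2u_1.

Otherwise A_2 is a single good and u_2 > u_1. Swap the bundles. The new utilities are 1−u_1 > 1−u_2. Agent 1 is now richer and holds a single good, so the new allocation is EQX and has the required property.

*Lower bound.* Let the agents value three goods at (1/4, 1/4, 1/2) and (1/2−ε, 1/2−ε, 2ε), where 0 < ε < 1/8. Any further goods are worthless to both agents.

In an EQX allocation, one agent holds exactly two of the three goods. She must value each of them at most at the other agent's utility. This agent cannot be agent 1, because 1/4 > 2ε and 1/2 > 1/2−ε. So it is agent 2, and she holds a good worth 1/2−ε > 1/4. This forces agent 1 to hold the third good.

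The utilities are therefore always (1/2, 1−2ε). Letting ε → 0 gives ρ_X(2,m) ≥ 2.

### Three agents

The lower bound follows from Theorem 2(a), since EQX implies EQ1.

For the upper bound, put ρ = m/2+13 and α = 1/ρ < 1/12. Suppose a test (a,b) is ρ-passed by no EQX allocation. Then Lemma 7 applies. Since a(H) < 6α < 1, we have H ≠ N. So we may name the agents so that H = {1,2}, T = {g} and b_1 ≤ b_2. Then a_3 > 1−6α > 0, which gives b_3 = 0 and b_1 ≤ 1/2.

By (C1), a_3v_3(g) < α. Hence a_3v_3(M−g) > 1−7α, and some g′ ≠ g has a_3v_3(g′) > (1−7α)/m.

Apply (C1) to the assignment of g to agent 1 and g′ to agent 3. In the resulting EQX allocation agent 1 still holds g, because v_1(M−g) < 1/2 < v_1(g). Therefore u_2 < 6α, and

$$b\cdot u\le\frac12+3\alpha\le\frac12+\frac6m=\frac{\rho-7}{m}<\rho\,(a\cdot u).$$

This allocation passes the test, a contradiction. Lemma 4 gives the bound.

### Four or more agents

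*Upper bound.* Fix a test (a,b). Giving the agents uniformly random distinct goods yields E[a·u] = 1/m. By (C1), some EQX allocation has a·u ≥ 1/m. Since b·u ≤ 1, it m-passes the test. Lemma 4 gives ρ_X(n,m) ≤ m.

*Lower bound.* Fix two goods g and g′, and let 0 < ε < 1/(2m²). Use the following values, where ∗ is the number that makes the agent's total equal to 1.

| Agent | g | g′ | Each other good |
|---|---|---|---|
| 1 | ∗ | ε² | ε² |
| 2, 3 | ε³ | ∗ | ε |
| 4,…,n | ε³ | (1−ε³)/(m−1) | (1−ε³)/(m−1) |

We claim that agent 1 holds g in every EQX allocation. Suppose instead that some j ≠ 1 holds it. Then u_min ≤ u_1 ≤ mε² < ε. Every other good is worth at least ε to j, so EQX forces A_j = {g}. Thus u_min ≤ ε³. Since m > n, some other agent holds two goods, each worth at least ε² to her. This violates EQX and proves the claim.

Hence u_1 ≥ 1−mε². One of agents 2 and 3 lacks g′, so u_min ≤ mε < (1−ε³)/(m−1). Agent 4 does not hold g, so EQX allows her at most one good. Thus u_4 ≤ 1/(m−1).

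No EQX lottery can therefore have ratio less than (m−1)(1−mε²). Let ε → 0. ∎

## 8. Matroid rank valuations: proof of Theorem 3

We use two classical facts; see [10, Chapters 42 and 44].

- **Matroid union.** For matroids on M with rank functions r_i, the maximum total size of disjoint sets I_i, with I_i independent in matroid i, is min_{X⊆M}(|M∖X| + Σ_i r_i(X)). Such sets can be found in polynomial time.
- **Polymatroid integrality.** Let f be integer-valued, monotone and submodular, with f(∅) = 0. Then the intersection of {x ≥ 0 : x(S) ≤ f(S) for all S} with a box with integer bounds has integral vertices.

For S ⊆ N, define

$$f(S)=\min_{X\subseteq M}\Big(|M\setminus X|+\sum_{i\in S}v_i(X)\Big).$$

By matroid union, f(S) is the largest total utility that the agents of S can obtain. The function f is integer-valued and monotone, and f(∅) = 0. It is also submodular. Indeed, |M∖X| is modular in X, and monotonicity and submodularity of the v_i give

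$$\sum_{i\in S}v_i(X)+\sum_{i\in S'}v_i(X')\ge\sum_{i\in S\cup S'}v_i(X\cap X')+\sum_{i\in S\cap S'}v_i(X\cup X').$$

Let w = min_{S≠∅} f(S)/|S|, attained at a set S₀. Every allocation gives S₀ total utility at most w|S₀|. So no lottery has min_i E[u_i] > w.

The vector (w,…,w) lies in the polymatroid of f and in the box [⌊w⌋,⌈w⌉]^n. It is therefore a convex combination, with positive weights, of integer vectors x in this intersection. The constraint for S₀ is tight at (w,…,w), so each such x has x(S₀) = f(S₀). It remains to realise each x as the utility vector of an EQX allocation.

Apply matroid union to the truncated rank functions min(x_i, v_i). The maximum total size is

$$\min_{X\subseteq M}\Big(|M\setminus X|+\sum_{i\in N}\min(x_i,v_i(X))\Big)=\min_{S\subseteq N}\big(f(S)+x(N\setminus S)\big)=x(N).$$

So there are disjoint independent sets I_i with |I_i| = x_i. Give I_i to agent i.

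The mean of x on S₀ is w, so some i₀ ∈ S₀ has x_{i₀} = ⌊w⌋. Give all leftover goods to i₀. Her utility does not rise, because S₀ already has its maximum total utility. Thus u = x.

Agent i₀ is a poorest agent, so her bundle satisfies the EQX condition. Every other bundle is independent. Removing any good from it leaves value at most ⌈w⌉−1 ≤ ⌊w⌋ = u_min. So the allocation is EQX.

For the running time, f is computed by matroid union. Separation over the polymatroid is submodular function minimisation. The number w is the largest fraction, with numerator at most m and denominator at most n, for which (w,…,w) lies in the polymatroid. Given the separation oracle, the convex decomposition can be computed in polynomial time [9]. ∎

## 9. What remains open

Theorem 2(a) fixes the leading term for every n, but leaves an additive gap of at most 3n+2. The upper bounds m/c+3n+1 and those for EQX are proved here as existence statements only. Theorems 1 and 2 make no efficiency claim.
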